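\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diam}{diam}

\title[An elementary proof of a mixed Littlewood theorem]{An elementary proof of the mixed Littlewood theorem of Harrap and Haynes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J04, 11J83, 11H06}
\keywords{Littlewood conjecture, pseudo-absolute values, box dimension}

\begin{document}

\begin{abstract}
Harrap and Haynes proved that
\[\inf_{n\in\N} n|n|_a|n|_\D\|n\alpha\|=0\quad\text{for all}\quad\alpha\in\R,\]
for a large class of pseudo-absolute value sequences $\D$. They used Lindenstrauss's measure rigidity theorem and the Baker--W\"ustholz bound for linear forms in logarithms. We give a short proof of their full result which needs neither of these, and no ergodic theory. The tools are the pigeonhole principle, reduced bases of plane lattices, and an inequality for quadratic polynomials.
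\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance between a real number $x$ and $\Z$. Littlewood conjectured that $\inf_{n\in\N}n\|n\alpha\|\|n\beta\|=0$ for all real $\alpha$ and $\beta$. By the work of Einsiedler, Katok, and Lindenstrauss \cite{EKL} on measure rigidity, the exceptions form a set of Hausdorff dimension zero.

De Mathan and Teuli\'e \cite{dMT} introduced a variant in which one factor measures divisibility. A \emph{pseudo-absolute value sequence} $\D=\{n_k\}_{k\ge0}$ consists of integers $1=n_0<n_1<\cdots$, each dividing the next. For $n\in\N$ one puts $|n|_\D=1/n_k$, where $n_k$ is the largest term dividing $n$. The notation $|n|_a$ is used when $n_k=a^k$. The Mixed Littlewood Conjecture predicts that $\inf_{n\in\N}n|n|_\D\|n\alpha\|=0$ for every $\alpha$. For $\D=\{a^k\}$, Einsiedler and Kleinbock \cite{EK} deduced from a theorem of Lindenstrauss \cite{Lin} that the exceptional set again has dimension zero. See \cite{BPZ} for a recent account of that set.

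With two pseudo-absolute values there are results for every $\alpha$. As noted in \cite{EK}, Furstenberg's theorem \cite{Fur} handles the powers of two distinct primes, and Bourgain, Lindenstrauss, Michel, and Venkatesh \cite{BLMV} made Furstenberg's theorem effective. The main theorem of Harrap and Haynes \cite[Theorem 1]{HH} allows one of the two sequences to be far from a geometric progression.

\begin{theorem}[Harrap and Haynes]\label{thm:1}
Let $a\ge2$ be an integer and let $\D=\{n_k\}$ be a pseudo-absolute value sequence. Assume that only finitely many primes divide terms of $\D$, that none of these primes divides $a$, and that for some $\delta\ge0$,
\begin{equation}\label{eq:growth}
\log n_k\le k^\delta\quad\text{for all }k\ge2.
\end{equation}
Then every $\alpha\in\R$ satisfies
\begin{equation}\label{eq:main}
\inf_{n\in\N}n|n|_a|n|_\D\|n\alpha\|=0.
\end{equation}
\end{theorem}

If $n_{k+1}/n_k\le B$ for all $k$, then only primes up to $B$ occur and $\log n_k\le k\log B$. This gives the following case, also from \cite{HH}.

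\begin{corollary}
If the terms of $\D$ are coprime to $a$ and the ratios $n_{k+1}/n_k$ are bounded, then \eqref{eq:main} holds for every $\alpha\in\R$.
\end{corollary}

The proof in \cite{HH} has two deep inputs. The theorem of Baker and W\"ustholz \cite{BW} shows that the closure of $\{a^\ell n_k\alpha\}$ modulo one has positive box dimension. The variational principle then gives an invariant measure of positive entropy, to which one applies a theorem of Einsiedler, Fishman, and Shapira \cite{EFS} that rests on \cite{Lin}.

We keep the plan of comparing dimensions, and replace both inputs by counting arguments. For $0<c<1$ let
\[E=E(a,c)=\{x\in[0,1): q\|qa^\ell x\|\ge c\text{ for all }q\in\N,\ \ell\ge0\}.\]
When $b$ is a power of $a$, let $P(b)$ be the number of intervals $[d/b,(d+1)/b)$, $d\in\Z$, which meet $E$. In Sections \ref{sec:prelim1} and \ref{sec:proof1} we derive Theorem \ref{thm:1} from the next statement.

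\begin{theorem}\label{thm:2}
If $E$ is non-empty then it has box dimension zero. That is, $\log P(b)/\log b\to0$ as $b\to\infty$ through the powers of $a$.
\end{theorem}

This is the result of Einsiedler and Kleinbock mentioned above. We do not assume it. We prove it from first principles in Sections \ref{sec:prelim2} and \ref{sec:proof2}, by showing that about a tenth of the base $b$ digits of a point of $E$ can be predicted, up to six choices, from the earlier digits. We know of no previous proof of either theorem that avoids measure rigidity.

Several ideas are borrowed. Rescaling a small difference of two points of an orbit, as we do in Section \ref{sec:proof1}, comes from \cite{HH} and goes back to \cite{Fur,BLMV}. The count which replaces \cite{BW} is in effect a lower bound for an Assouad dimension, and a bound of a similar kind for $\alpha\beta$-orbits appears in \cite[Theorem 1.5]{Hoc}. The proof of Theorem \ref{thm:2} is modelled on the low entropy method of Lindenstrauss \cite{Lin}, which draws on Ratner's work \cite{Rat}: recurrence supplies nearby lattices, and a quadratic polynomial governs how they separate. Two devices make the argument finite and short. The lengths of two shortest vectors take the place of leafwise measures. Also, we always follow the \emph{smallest} available polynomial, so that the scale of separation moves in bounded steps; see \eqref{eq:steps}.

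\section{Preliminaries for the proof of Theorem \ref{thm:1}}\label{sec:prelim1}

\subsection{Digits}\label{sec:digits}
Suppose that $E$ is non-empty. It contains no rational number, and it is mapped into itself by $x\mapsto ax \bmod 1$. If $b$ is a power of $a$, then each base $b$ digit of a point of $E$ is the first digit of some point of $E$. Hence only $P(b)$ different digits occur. For the same reason $P(a^{m+m'})\le P(a^m)P(a^{m'})$. By subadditivity the limit
\[\dim E=\lim_{m\to\infty}\frac{\log P(a^m)}{\log a^m}\in[0,1]\]
exists.

\subsection{Difference sets}
Finite sets of differences of points of $E$ must cluster, however small their diameter.

\begin{lemma}\label{lem:cluster}
Let $b$ be a power of $a$, and let $Y\subseteq[0,1)$ be a finite subset of $E-E+\Z$ with at least two points. Then there is $Y'\subseteq Y$ with
\[\#Y'\ge\frac{\#Y}{3P(b)^2}\qquad\text{and}\qquad\diam Y'\le\frac ab\diam Y.\]
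\end{lemma}

\begin{proof}
The difference of two intervals of the form $[d/b,(d+1)/b)$ is covered by two such intervals. So those which meet $E-E+\Z$ have $d$ in at most $2P(b)^2$ classes modulo $b$. Choose $\ell\ge0$ with $1/a\le a^\ell\diam Y<1$. The set $a^\ell Y$ lies in $E-E+\Z$ and is covered by $b+1$ consecutive intervals, so it meets at most $2P(b)^2+1$ of them. Let $a^\ell Y'$ be its intersection with one that contains the most points. Then $\diam Y'\le a^{-\ell}/b\le(a/b)\diam Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Suppose that the infimum in \eqref{eq:main} is at least $c$, where $0<c<1$. Taking $n=qa^\ell n_k$ gives $q\|qa^\ell n_k\alpha\|\ge c$. Thus $\alpha$ is irrational, and all of the numbers $a^\ell n_k\alpha$ lie in $E+\Z$. Let $p_1,\dots,p_s$ be the primes dividing terms of $\D$. Fix a power $b\ge a^3$ of $a$, take $r\in\N$, and put
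\[H=b/a^2,\qquad M=3P(b)^2,\qquad K=M^r.\]

The numbers $a^\ell\alpha$ have distinct fractional parts, so two of these fractional parts have a difference $\beta\in(0,1/n_K)$. For $1\le k\le K$ choose $\ell_k\ge0$ such that
\[y_k=a^{\ell_k}n_k\beta\in[1/a,1).\]
These numbers lie in $E-E+\Z$. They are distinct, since the $n_k$ are distinct and coprime to $a$.

Start with $Y_1=\{y_1,\dots,y_K\}$ and apply Lemma \ref{lem:cluster} repeatedly to obtain $Y_1\supseteq\dots\supseteq Y_r$, with $\#Y_i\ge M^{r+1-i}\ge3$. Let $\lambda_i=\log(\max Y_i/\min Y_i)$. Since $Y_i\subseteq[1/a,1)$ we have $\diam Y_i\le\lambda_i\le a\diam Y_i$, and therefore $0<\lambda_{i+1}\le\lambda_i/H$. It follows that $(H-1)\sum_{j>i}\lambda_j<\lambda_i$, so the $H^r$ sums
\begin{equation}\label{eq:sums}
e_1\lambda_1+\dots+e_r\lambda_r,\qquad e_i\in\{0,1,\dots,H-1\},
\end{equation}
are distinct.

On the other hand, each $\lambda_i$ is less than $\log a$ and has the form
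\[(\ell_k-\ell_{k'})\log a+\log n_k-\log n_{k'}\qquad(k,k'\le K).\]
As $\log n_K\le K^\delta$, this is an integer combination of $\log a,\log p_1,\dots,\log p_s$ with coefficients of absolute value at most $3K^\delta$. The sums \eqref{eq:sums} are such combinations with coefficients of absolute value at most $3rHK^\delta$. Hence
\[H^r\le\bigl(7rHM^{r\delta}\bigr)^{s+1}.\]
Taking $r$th roots and letting $r\to\infty$ gives
\[b/a^2\le\bigl(3P(b)^2\bigr)^{\delta(s+1)}.\]
For large $b$ this contradicts Theorem \ref{thm:2}, which we now prove.\qed

\section{Preliminaries for the proof of Theorem \ref{thm:2}}\label{sec:prelim2}

Throughout this section $b\ge17$ is an even power of $a$, and $x$ is a point of $E$. The length of $v=(v_1,v_2)\in\R^2$ means $|v_1|+|v_2|$.

\subsection{Lattices}
For integers $0\le i\le k$ put
\[\Lambda_i=b^{-i/2}\Z\times b^{i/2}\Z,\qquad
h_k=\begin{pmatrix}b^{k/2}&-b^{k/2}x\\0&b^{-k/2}\end{pmatrix}.\]
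The lattice $h_k\Lambda_i$ has covolume one and consists of the vectors
\[v=\bigl(b^{(k-i)/2}(p-qb^ix),\ b^{(i-k)/2}q\bigr),\qquad p,q\in\Z.\]
Since $x\in E$, these satisfy
\begin{equation}\label{eq:product}
|v_1v_2|\ge c\quad\text{whenever }v_2\ne0.
\end{equation}
The non-zero vectors with $v_2=0$ have $|v_1|\ge1$. So every non-zero vector has Euclidean norm at least $\sqrt c$.

By Lagrange--Gauss reduction, a plane lattice of covolume one has a basis whose Euclidean norms have product at most $2/\sqrt3$. Moreover, every translate of the parallelogram spanned by a basis contains a lattice point. Hence there is $C\ge1$, depending only on $c$, such that $h_k\Lambda_i$ has a basis of vectors of length at most $C$, and has a vector of length at most $C$ in each open quadrant. We fix the constants
\[\sigma=\frac{c}{2C^2},\qquad\kappa=\frac{c\sigma}{2Cb^4},\qquad\epsilon=\frac{\kappa}{6Cb^2}.\]

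A \emph{block} is a non-empty finite set $I$ of consecutive non-negative integers. Put $V_I=\bigcup_{i\in I}\Lambda_i$. For $k\ge\max I$, take a shortest vector of $h_kV_I$ in each of the two open quadrants with $v_2>0$, and let $\phi_k(I)$ be the sum of their lengths. Then
\begin{equation}\label{eq:phi}
0<\phi_k(J)\le\phi_k(I)\le2C\qquad(I\subseteq J,\ k\ge\max J).
\end{equation}

\subsection{Quadratic polynomials}

\begin{lemma}\label{lem:poly}
Let $f\ne0$ be a real polynomial of degree at most two. If $z\in\R$ is at distance at least $\rho>0$ from every complex root of $f$, then
\[|f'(z)|\le\frac{2|f(z)|}{\rho},\qquad|f''(z)|\le\frac{2|f(z)|}{\rho^2},\qquad
|f(y)|\le\Bigl(1+\frac{|y-z|}{\rho}\Bigr)^2|f(z)|\]
for all $y\in\R$.
\end{lemma}

\begin{proof}
Factor $f$ over $\mathbb{C}$ and differentiate to get the first two bounds. The third follows from them by Taylor's formula.
\end{proof}

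To $\gamma=(\gamma_{ij})\in\SL_2(\R)$ attach the polynomial $f_\gamma(y)=\gamma_{12}+(\gamma_{11}-\gamma_{22})y-\gamma_{21}y^2$. If $\gamma$ has trace $2\tau$, then multiplying out gives
\begin{equation}\label{eq:conj}
h_k\gamma h_k^{-1}=
\begin{pmatrix}\tau+\frac12f_\gamma'(x)&b^kf_\gamma(x)\\[2pt]
-\frac12b^{-k}f_\gamma''(x)&\tau-\frac12f_\gamma'(x)\end{pmatrix}.
\end{equation}
For blocks $I\subseteq J$ let
\[G(I,J)=\{\gamma\in\SL_2(\R):\gamma V_I\subseteq V_J,\ \gamma\ne1,\ \operatorname{tr}\gamma>0\}.\]
This set does not depend on $x$, and it contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. With $n=\max J$ we have $b^{n/2}\Z^2\subseteq V_I$ and $V_J\subseteq b^{-n/2}\Z^2$. So for $\gamma\in G(I,J)$ the polynomial $f_\gamma$ has coefficients in $b^{-n}\Z$. It is non-zero because $\gamma\ne\pm1$.

Let $Q_k$ be the interval $[db^{-k},(d+1)b^{-k}]$, $d\in\Z$, which contains $x$. By the previous paragraph the minimum
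\[\Delta_k=\min_{\gamma\in G(I,J)}\ \max_{y\in Q_k}|f_\gamma(y)|\]
is attained and positive. Choose a polynomial $f_k$ which attains it, in a way that \emph{depends only on $I$, $J$, and $Q_k$}. Let $j(k)$ be the integer with
\[\sigma/b<b^{j(k)}\Delta_k\le\sigma.\]

For any $\gamma\in G(I,J)$, either the midpoint or an endpoint of $Q_{k+1}$ is at distance at least $b^{-k-1}/4$ from all roots of $f_\gamma$. Lemma \ref{lem:poly} at that point gives $\max_{Q_k}|f_\gamma|\le(1+4b)^2\max_{Q_{k+1}}|f_\gamma|$. Since $(1+4b)^2\le b^3$, we obtain $\Delta_{k+1}\le\Delta_k\le b^3\Delta_{k+1}$, and so
\begin{equation}\label{eq:steps}
0\le j(k+1)-j(k)\le3.
\end{equation}

\subsection{Returns and drops}
Given $x$ and a pair of blocks $I\subseteq J$, we say that an integer $k\ge\max J$ is
\begin{itemize}
\item a \emph{return} if $\Delta_k\le\epsilon b^{-k}$,
\item a \emph{drop} if $\phi_k(J)\le\phi_k(I)-\kappa$,
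\item \emph{predictable} if $f_k$ has a complex root at distance less than $b^{-k-1}$ from $x$.
\end{itemize}
The next two lemmas show that returns are plentiful, and that each return either is predictable or produces a drop.

\begin{lemma}\label{lem:return}
For each $m\in\N$ there is $m'\in\N$, depending only on $m$, $b$, and $c$, with the following property. Let $J$ be a block of $m'$ integers and let $S$ be a finite set of integers, each at least $\max J$. Then there is a block $I\subseteq J$ of $m$ integers such that at least nine tenths of the elements of $S$ are returns for $(I,J)$.
\end{lemma}

\begin{proof}
Consider a block $I=\{i,\dots,i+m-1\}$ and an integer $k\ge\max I$. Write $h_k\Lambda_i=g_I\Z^2$, where $g_I\in\SL_2(\R)$ has entries bounded by $C$. For $0\le t<m$, the group $b^{t/2}\Lambda_{i+t}$ has index $b^t$ in $\Lambda_i$. As $\Z^2$ has finitely many subgroups of each index, the set $W_I=g_I^{-1}h_kV_I$ belongs to a finite list depending only on $m$ and $b$.

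Cut the compact set of matrices in $\SL_2(\R)$ with entries bounded by $C$ into finitely many pieces, so small that the entries of $g'g^{-1}-1$ are bounded by $\epsilon/4$ whenever $g$ and $g'$ share a piece. The \emph{type} of $I$ at $k$ consists of $W_I$ and the piece containing $g_I$. There are at most $N=N(m,b,c)$ types. Put $m'=10Nm$, and split $J$ into $10N$ blocks of $m$ integers.

Suppose that two of these blocks, $I\ne I'$, have the same type at $k\in S$. Then $\gamma=h_k^{-1}g_{I'}g_I^{-1}h_k$ has positive trace and maps $V_I$ onto $V_{I'}\subseteq V_J$. It maps $\Lambda_{\min I}$ onto the different lattice $\Lambda_{\min I'}$, so $\gamma\ne1$. Thus $\gamma\in G(I,J)$. By Taylor's formula and \eqref{eq:conj},
\[b^k\max_{Q_k}|f_\gamma|\le b^k|f_\gamma(x)|+|f_\gamma'(x)|+\tfrac12b^{-k}|f_\gamma''(x)|\le\frac\epsilon4+\frac\epsilon2+\frac\epsilon4,\]
so $k$ is a return for $(I,J)$.

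At each $k\in S$, at most $N$ of the $10N$ blocks are alone in their type. Hence some block is alone for at most a tenth of the elements of $S$, and we take it as $I$.
\end{proof}

\begin{lemma}\label{lem:drop}
If $k$ is a return then $j(k)\ge k$. If in addition $k$ is not predictable, then $j(k)$ is a drop.
\end{lemma}

\begin{proof}
Write $j=j(k)$. The first claim holds because $b^k\Delta_k\le\epsilon\le\sigma$.

Now suppose that $k$ is not predictable. Write $f=f_k=f_\gamma$ with $\gamma\in G(I,J)$, and put $u=b^jf(x)$. Lemma \ref{lem:poly} with $z=x$ and $\rho=b^{-k-1}$ gives $|f(x)|\le\Delta_k\le(1+b)^2|f(x)|\le b^3|f(x)|$. Together with the derivative bounds in that lemma, this yields
\[\sigma b^{-4}\le|u|\le\sigma,\qquad\tfrac12|f'(x)|\le b\epsilon,\qquad\tfrac12b^{-j}|f''(x)|\le b^2\epsilon.\]
Consider $g=h_j\gamma h_j^{-1}$, which maps $h_jV_I$ into $h_jV_J$. Since $\det g=1$ and $\tau>0$, formula \eqref{eq:conj} shows that $|\tau-1|\le|\tau^2-1|\le2b^2\epsilon$. So each entry of $g$ is within $3b^2\epsilon$ of the corresponding entry of the shear $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$.

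Let $v$ be a shortest vector of $h_jV_I$ in the quadrant where $uv_1<0$ and $v_2>0$. Its length is at most $C$, so by \eqref{eq:product} both $|v_1|$ and $v_2$ lie in $[c/C,C]$. Therefore
\[2\kappa\le|u|v_2\le\frac{c}{2C}\le\frac{|v_1|}{2}.\]
It follows that $(v_1+uv_2,v_2)$ lies in the same quadrant as $v$, is shorter than $v$ by at least $2\kappa$, and is at distance at least $2\kappa$ from both axes. It differs from $gv$ by a vector of length at most $6b^2\epsilon C=\kappa$. Hence $gv\in h_jV_J$ also lies in this quadrant, and it is shorter than $v$ by at least $\kappa$. In the other quadrant the shortest length does not increase, because $V_I\subseteq V_J$. So $\phi_j(J)\le\phi_j(I)-\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

Fix $b$ as in Section \ref{sec:prelim2} and let $R=\lceil20C/\kappa\rceil$. In the notation of Lemma \ref{lem:return}, put $m_0=1$, $m_{r+1}=m_r'$, and $L=m_R$. Let $T$ be a large integer and let $S=\{L,\dots,L+T-1\}$. Implied constants below depend only on $b$ and $c$.

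Take any $x\in E$. Starting from $I_R=\{0,\dots,L-1\}$, Lemma \ref{lem:return} provides blocks $I_R\supseteq\dots\supseteq I_0$, with $\#I_r=m_r$, such that each pair $(I_r,I_{r+1})$ has at least $9T/10$ returns in $S$. By \eqref{eq:phi}, a given $k\in S$ is a drop for at most $2C/\kappa\le R/10$ of these $R$ pairs. So one pair $(I,J)$ has at most $T/10$ drops in $S$. We claim that, for this pair,
\begin{equation}\label{eq:predictable}
\#\{k\in S:k\text{ is predictable}\}\ge T/10-O(1).
\end{equation}

There are $O(1)$ possibilities for $(I,J,Q_L)$, so $j(L)=O(1)$. The largest return $k\in S$ has $j(k)\ge k\ge9T/10$. By \eqref{eq:steps}, the set $j(S)$ contains one of any three consecutive integers between $j(L)$ and $9T/10$. Therefore
\[\#\bigl(j(S)\cap S\bigr)\ge3T/10-O(1).\]
At most $T/10$ elements of $j(S)\cap S$ are drops, and at most $T/10$ have the form $j(k)$ with $k\in S$ not a return. By Lemma \ref{lem:drop}, each remaining element is $j(k)$ for a predictable $k\in S$. This proves \eqref{eq:predictable}.

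Now we count the possibilities for the first $L+T$ base $b$ digits of a point $x\in E$. There are $O(1)$ choices for the pair $(I,J)$ and the first $L$ digits, and at most $2^T$ choices for the set of predictable elements of $S$. Fix these, and reveal the remaining digits in order. For $k\in S$, the first $k$ digits determine $Q_k$, and hence $f_k$. If $k$ is predictable, then $x$ lies within $b^{-k-1}$ of one of at most two known roots, which leaves at most six values for the next digit. Otherwise there are at most $P(b)$ values, by Section \ref{sec:digits}. Using \eqref{eq:predictable} and $1\le P(b)\le b$, we get
\[P(b^{L+T})=O\bigl(12^T\,P(b)^{9T/10}\bigr).\]
Take logarithms, divide by $T\log b$, and let $T\to\infty$. This gives
\[\dim E\le\frac{\log12}{\log b}+\frac9{10}\cdot\frac{\log P(b)}{\log b}.\]
Finally let $b\to\infty$ through the even powers of $a$. Then $\dim E\le\frac9{10}\dim E$, so $\dim E=0$. This proves Theorem \ref{thm:2}, and with it Theorem \ref{thm:1}.\qed

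\section{Concluding remarks}

Section \ref{sec:proof1} uses less than is assumed in Theorem \ref{thm:1}. It is enough that $\log n_K\le K^\delta$ for infinitely many $K$, since one can choose such a $K$ first and then take $r$ with $M^r\le K<M^{r+1}$. The condition $n_k\mid n_{k+1}$ also plays no part in showing that the numbers $n_k\alpha$ cannot all lie in $E+\Z$.

Harrap and Haynes asked whether \eqref{eq:growth} can be dropped altogether. Our argument does not decide this, because the count of the sums \eqref{eq:sums} needs coefficients bounded by a power of $K$. Their paper also contains a separate metric theorem for almost every $\alpha$. That result, which Liu \cite{Liu} has refined, is independent of Theorem \ref{thm:1} and is not treated here.

\end{document}
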